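\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bV}{\mathbf{V}}

\title[Doubly exponential Rosen fractions]{Transcendence of Rosen continued fractions of doubly exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sequence of Rosen partial quotients of doubly exponential growth, at any positive rate, gives a transcendental number for all but finitely many Hecke groups. The number of exceptions is bounded in terms of the rate alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $m>3$ be an integer and $\lambda=\lambda_m=2\cos(\pi/m)$. In his study of the Hecke group of index $m$, D.~Rosen \cite{R} expanded each $\xi\in[-\lambda/2,\lambda/2)$ as
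\[
\xi=[\,\ve_1:r_1,\ \ve_2:r_2,\ldots]=\dfrac{\ve_1}{r_1\lambda+\dfrac{\ve_2}{r_2\lambda+\cdots}}\,,
\]
with \emph{partial quotients} $(\ve_n,r_n)\in\{\pm1\}\times\mathbb N$. For an infinite expansion with convergents $p_n/q_n$, put
\[
\gamma(\xi)=\limsup_{n\to\infty}\frac{\log\log q_n}{n}\,.
\]

For regular continued fractions, Roth's theorem shows that the corresponding rate is zero for every algebraic number. Quantitative forms are due to Davenport and Roth \cite{DR} and to Adamczewski and Bugeaud \cite{AB}. For Rosen fractions, Bugeaud, Hubert and Schmidt \cite[Theorem 1.1]{BHS} proved that $\xi\notin\Q(\lambda)$ is transcendental when
\[
\gamma(\xi)>\log(2D-1),\qquad D=[\Q(\lambda):\Q].
\]
Calta and Schmidt \cite{CS} carried the argument over to another family of triangle groups.

The rate $\gamma(\xi)$ depends only on the partial quotients, whereas $D$ tends to infinity with $m$. Thus, for a given sequence of partial quotients of finite rate, this criterion applies to only finitely many $m$, and to none if the rate is at most $\log3$. We show that any positive rate suffices for all but finitely many $m$. For real $t\ge\lambda$, set
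\[
\xi(t)=\dfrac{\ve_1}{r_1t+\dfrac{\ve_2}{r_2t+\cdots}}\,.
\]
By Lemma~\ref{l:tails} this converges. For each $m'\ge m$, the value $\xi(\lambda_{m'})$ is the number whose Rosen expansion of index $m'$ has the same partial quotients as $\xi$.

\begin{Thm}\label{t:main}
Let $\xi$ have an infinite Rosen expansion of index $m>3$ with
\[
\limsup_{n\to\infty}\frac{\log\log q_n}{n}>0 .
\]
Then $\xi(t)$ is transcendental for all but finitely many algebraic $t\ge\lambda$. In particular, for all but finitely many $m'\ge m$, the Rosen continued fraction of index $m'$ with these partial quotients is transcendental.
\end{Thm}

The threshold $0$ is optimal, since a periodic expansion has rate $0$ and gives an algebraic value at every algebraic $t$. Theorem~\ref{t:main} is a consequence of the following bound, in which no field degree appears.

\begin{Thm}\label{t:count}
Let $\xi$ have an infinite Rosen expansion of index $m>3$. If $\xi(t)$ is algebraic for $s\ge1$ distinct algebraic numbers $t\ge\lambda$, then
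\[
\gamma(\xi)\le\frac2s\,\log\bigl(1+\sqrt2\,s\bigr).
\]
\end{Thm}

Hence there are $O(\gamma^{-1}\log(2+\gamma^{-1}))$ exceptions in Theorem~\ref{t:main}, where $\gamma=\gamma(\xi)$ and the implied constant is absolute. The case $s=1$ already replaces $2D-1$ by $3+2\sqrt2$, which is smaller unless $m\in\{4,5,6,7,9\}$, and it does not require $\xi\notin\Q(\lambda)$.

One expects that there are no exceptions at all, that is, that $\gamma(\xi)=0$ for every algebraic $\xi$ and every $m$. For $m=4$ and $m=6$ the classical argument gives this, as indicated in \cite{BHS}. We do not prove it in general. We can, however, exclude all exceptions at a low rate if the partial quotients obey no polynomial relation.

\begin{Thm}\label{t:generic}
Let $\xi$ have an infinite Rosen expansion of index $m>3$. Assume that, for every $k$, no non-zero polynomial in $\mathbb Z[X_1,\dots,X_k]$ vanishes at $(r_{n+1},\dots,r_{n+k})$ for infinitely many $n$. If $\gamma(\xi)>\log(4/3)$, then $\xi(t)$ is transcendental for every algebraic $t\ge\lambda$. In particular, $\xi$ is transcendental.
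\end{Thm}

For example, take $r_n=\lfloor2^{\rho^n}\rfloor$ with $\rho>1$, and arbitrary signs. As $r_n\ge2$, this is a Rosen expansion of every index $m>3$. Its rate is $\log\rho$, so its value is transcendental for all but finitely many $m$. If $\rho>4/3$ is transcendental, then distinct monomials in $r_{n+1},\dots,r_{n+k}$ have distinct orders of growth, and the value is transcendental for every $m$.

In \cite{BHS} a convergent is treated as an element of $\Q(\lambda)$, and its conjugates produce the factor $D$. We instead apply the Schmidt Subspace Theorem to spaces of polynomials in rational integers, among them the $r_n$. These spaces are built to be almost invariant under multiplication by the tails of the expansion (Lemma~\ref{l:smooth}). The main point is that the $n$th tails at $s$ values of $t$ control the next $s$ partial quotients at once (Lemma~\ref{l:interp}). Advancing $s$ steps then costs a factor which is only polynomial in $s$.

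\section{Background}

\subsection{Rosen fractions}
The Rosen map $T$ of $\mathbb I=[-\lambda/2,\lambda/2)$ fixes $0$ and sends $x\ne0$ to the unique element of $\mathbb I$ of the form $|1/x|-r\lambda$ with $r\in\mathbb Z$. The tails $x_n=T^n\xi$ satisfy $x_{n-1}=\ve_n/(r_n\lambda+x_n)$. The expansion of $-\lambda/2$ is finite and has only negative signs. It is $[(-1:1)^{p-1}]$ for $m=2p$, and $[(-1:1)^p,\,-1:2,\,(-1:1)^p]$ for $m=2p+3$; see \cite{R}, \cite{BKS}. Thus the $T$-orbit of $-\lambda/2$ contains no positive number.

From now on $\xi$ has an infinite expansion. We put
\[
\Lambda_n=\sum_{j=1}^n\log(2r_j).
\]
The denominators $q_n=\lambda r_nq_{n-1}+\ve_nq_{n-2}$ increase, and $\liminf q_n^{1/n}>1$; see \cite[Section 2]{BHS}. The first fact gives $(\lambda-1)r_n\le q_n/q_{n-1}\le3r_n$, so that $\log q_n=\Lambda_n+O(n)$. The second then gives $\log q_n\asymp\Lambda_n$. Consequently, to prove $\gamma(\xi)\le\log\theta$ it suffices to find $C$ such that
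\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\Lambda_{n+k}/\Lambda_n\le C\theta^k\quad\text{for infinitely many }k.
\end{equation}
Indeed, iterating this inequality gives $\gamma(\xi)\le\log\theta+(\log C)/k$.

\subsection{Varying the parameter}

\begin{Lem}\label{l:tails}
For $t\ge\lambda$ and $n\ge0$, the continued fraction
\[
x_n(t)=\dfrac{\ve_{n+1}}{r_{n+1}t+\dfrac{\ve_{n+2}}{r_{n+2}t+\cdots}}
\]
converges, and $|x_n(t)|\le\lambda/2$. For $t=\lambda_{m'}$ with $m'>m$, it is a Rosen expansion of index $m'$.
\end{Lem}

\begin{proof}
We first construct numbers $z_n\le0$, for $n\ge1$, with
\begin{equation}\label{eq:z}
r_n\lambda+z_n\ge2/\lambda .
\end{equation}
If $\ve_j=-1$ for all $j>n$, take $z_n=x_n$. Otherwise let $b\ge n$ be least with $\ve_{b+1}=1$, so that $x_b>0$. For $0\le c\le x_b$, set $y_b=c$ and $y_{j-1}=-1/(r_j\lambda+y_j)$ for $j=b,\dots,n$. When $c=x_b$, the numbers $y_{n-1},\dots,y_{b-1}$ lie in $[-\lambda/2,0)$. Whenever they lie in this interval, we have $Ty_{j-1}=y_j$, so none of them equals $-\lambda/2$ if $c>0$. By continuity they remain in the interval as $c$ decreases to $0$. We let $z_n$ be the value of $y_n$ at $c=0$, and \eqref{eq:z} follows from $y_{n-1}\ge-\lambda/2$.

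By construction, $z_{n-1}=0$ if $\ve_n=1$, and $z_{n-1}=-1/(r_n\lambda+z_n)$ if $\ve_n=-1$. Define $z_0$ by the same rule. By \eqref{eq:z}, the map $x\mapsto\ve_n/(r_nt+x)$ sends $[z_n,\lambda/2]$ into $[z_{n-1},\lambda/2]$, with Lipschitz constant at most $\lambda^2/4<1$. These intervals contain $0$ and lie in $[-\lambda/2,\lambda/2]$, which gives convergence and the bound. For $t=\lambda_{m'}>\lambda$, all the tails lie in $(-t/2,t/2)$, so they form an orbit of the Rosen map of index $m'$.
\end{proof}

It is convenient to write $u=t^{-2}$ and $f_n=tx_n(t)$. Then $|uf_n|\le1/2$, and
\begin{equation}\label{eq:f}
f_{n-1}=\frac{\ve_n}{r_n+uf_n}\,,\qquad \frac1{2r_n}\le|f_{n-1}|\le\frac2{r_n}\,.
\end{equation}

\begin{Lem}\label{l:coord}
Suppose that $t$ and $\xi(t)$ lie in a number field $K$, with a fixed integral basis. There are constants $c_1,c_2$ such that, for $n\ge1$, we have $\Lambda_{n+1}\le c_2\Lambda_n$ and $f_n=\alpha_n/\beta_n$, where $\alpha_n,\beta_n$ are integers of $K$ with coordinates at most $e^{c_1\Lambda_n}$ in absolute value.
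\end{Lem}

\begin{proof}
Write $f_0=\alpha_0/\beta_0$ with integers of $K$, and choose $c\in\mathbb N$ with $ct^2$ integral. By \eqref{eq:f}, we may take
\begin{equation}\label{eq:ab}
\alpha_n=ct^2(\ve_n\beta_{n-1}-r_n\alpha_{n-1}),\qquad\beta_n=c\,\alpha_{n-1}.
\end{equation}
Each step multiplies the largest coordinate by $O(r_n)$, which gives $c_1$. The norm of $\alpha_n$ is a non-zero integer, so $-\log|f_n|\le O(\Lambda_n)$. Now \eqref{eq:f} gives $\log r_{n+1}=O(\Lambda_n)$.
\end{proof}

\subsection{The Subspace Theorem}\label{ss:sub}
Our Diophantine tool is the following; see \cite[Chapter VI]{S}.

\begin{Thm}[Schmidt]\label{t:subspace}
Let $M_1,\dots,M_d$ be linearly independent linear forms in $d\ge2$ variables with algebraic coefficients, and let $\epsilon>0$. The non-zero $\mathbf a\in\mathbb Z^d$ with $\prod_i|M_i(\mathbf a)|<\|\mathbf a\|^{-\epsilon}$ lie in finitely many proper subspaces of $\Q^d$.
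\end{Thm}

To avoid repeated passage to subsequences, we fix a non-principal ultrafilter $\omega$ on $\mathbb N$, and identify sequences which agree for $\omega$-almost all $n$. Let $K$ be a real number field. The classes of sequences in $K$ form a field, containing $K$ as the constants. Let $\cZ$ be the ring of classes of sequences $(a_n)$ of rational integers with $\log(1+|a_n|)=O(\Lambda_n)$, and let $\cK$ be the field generated by $K$ and $\cZ$. For $y=(y_n)\in\cK$, put
\[
\nu(y)=\lim_\omega\frac{\log|y_n|}{\Lambda_n}\,.
\]
By Liouville's inequality this is finite for $y\neq0$. We have
\[
\nu(yz)=\nu(y)+\nu(z),\qquad\nu(y+z)\le\max\{\nu(y),\nu(z)\}.
\]
Moreover $\nu=0$ on $K^\times$, and $\nu\ge0$ on $\cZ\setminus\{0\}$.

By a \emph{space} we mean a finite-dimensional $K$-subspace of $\cK$. We call it \emph{integral} if it is spanned by elements of $\cZ$. Elements of $\cZ$ that are linearly independent over $\Q$ remain so over $K$. Hence the integral spaces are the spaces in $K\cZ=K\otimes_\Q\Q\cZ$ that are defined over $\Q$.

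\begin{Lem}\label{l:subspace}
Every basis $v_1,\dots,v_d$ of an integral space satisfies $\sum_i\nu(v_i)\ge0$.
\end{Lem}

\begin{proof}
This is clear for $d=1$. For $d\ge2$, choose a second basis in $\cZ$, represented by a sequence of vectors $\mathbf a_n\in\mathbb Z^d$. Then $v_i=(M_i(\mathbf a_n))_n$ for independent linear forms $M_i$ over $K$. Suppose that the sum is negative. Since $\log\|\mathbf a_n\|=O(\Lambda_n)$, there is $\epsilon>0$ such that the inequality of Theorem~\ref{t:subspace} holds for $\omega$-almost all $n$. A single rational hyperplane then contains $\omega$-almost all $\mathbf a_n$, contradicting the independence of the second basis.
\end{proof}

\section{Bounding the size of partial quotients}

Throughout this section, $t_1,\dots,t_s\ge\lambda$ are distinct algebraic numbers at which $\xi(t)$ is algebraic, and $K$ is generated by the $t_i$ and the $\xi(t_i)$. We put $u_i=t_i^{-2}$. The constants $c_1,c_2,\dots$ may depend on $\xi$ and the $t_i$, but not on $\omega$ or on the indices $j,k$.

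For fixed $j$, let $R_j$, $\delta_j$ and $F_{i,j}$ be the classes in $\cK$ of the sequences $(r_{n+j})_n$, $(\ve_{n+j})_n$ and $(t_ix_{n+j}(t_i))_n$. Then $\delta_j=\pm1$, and $R_j\in\cZ$ by Lemma~\ref{l:coord}. Put
\[
\ell_j=\nu(R_j)\ge0,\qquad L_j=1+\ell_1+\dots+\ell_j=\lim_\omega\Lambda_{n+j}/\Lambda_n .
\]
From \eqref{eq:f} we have
\begin{equation}\label{eq:F}
u_iF_{i,j}=\delta_j/F_{i,j-1}-R_j,\qquad\nu(F_{i,j})=-\ell_{j+1}.
\end{equation}

\subsection{Almost invariant spaces}
For a space $V$ and $y\in\cK$, let
\[
\partial_V(y)=\dim(V+yV)-\dim V .
\]
This is the rank of the map $V\to\cK/V$, $v\mapsto yv$. For $y\ne0$, put $V^{(b)}=V\cap yV\cap\dots\cap y^bV$. Since $y^bV\cap y^{b+1}V$ has codimension $\partial_V(y)$ in $y^bV$, we have
\begin{equation}\label{eq:codim}
\dim V^{(b)}\ge\dim V-b\,\partial_V(y).
\end{equation}

\begin{Lem}\label{l:defect}
Let $V$ be a space.
\begin{enumerate}
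\item[(a)] Both $\partial_V(y+z)$ and $\partial_V(yz)$ are at most $\partial_V(y)+\partial_V(z)$. For $c\in K^\times$ and $y\ne0$, we have $\partial_V(cy)=\partial_V(1/y)=\partial_V(y)$.
\item[(b)] Consider $e$ homogeneous linear equations in $e+1$ unknowns, of rank $e$ over $\cK$, where the $i$th equation has its coefficients in $K+Kz_i$. If $y$ is a quotient of two non-zero coordinates of a solution, then $\partial_V(y)\le\sum_i\partial_V(z_i)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The statements on sums and scalars follow from the description as a rank. The others follow from $\dim(V+yV+yzV)\le\dim(V+yV)+\partial_V(z)$ and from $y(V+y^{-1}V)=V+yV$.

(b) The equations define a $K$-linear map $V^{e+1}\to\bigoplus_i(V+z_iV)$. Its kernel has dimension at least $\dim V-\sum_i\partial_V(z_i)$, and consists of $\cK$-multiples of the given solution. Projection to the coordinate in the denominator of $y$ therefore embeds this kernel in $\{v\in V: yv\in V\}$.
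\end{proof}

We shall need to average over several spaces. A \emph{family} $\bV$ is a finite non-empty list of non-zero integral spaces. With $\tau(V)=\max_{v\in V}\nu(v)$, and with sums over the members $V$ of $\bV$, define
\[
\tau(\bV)=\frac{\sum\tau(V)\dim V}{\sum\dim V}\,,\qquad
h_\bV(y)=\frac{\sum\partial_V(y)}{\sum\dim V}\,.
\]
Lemma~\ref{l:defect} holds with $h_\bV$ in place of $\partial_V$. The next lemma serves as a Liouville inequality in which the degree of $K$ plays no role.

\begin{Lem}\label{l:liouville}
If $y\ne0$, $\nu(y)\le-\Delta\le0$ and $h_\bV(y)\le H$, where $0<H\le1$, then
\[
(1-H)\Delta\le2H\tau(\bV).
\]
\end{Lem}

\begin{proof}
Let $V$ be a member of $\bV$. On $V^{(b)}\subset y^bV$ we have $\nu\le\tau(V)-b\Delta$. Lemma~\ref{l:subspace}, applied to a basis adapted to the flag $(V^{(b)})_{0\le b\le1/H}$, gives
\[
\Delta\sum_{1\le b\le1/H}\dim V^{(b)}\le\tau(V)\dim V .
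\]
Sum over $V$ and use \eqref{eq:codim}, together with $\sum_{1\le b\le1/H}(1-bH)\ge(1-H)/(2H)$.
\end{proof}

We now make a family almost invariant under a new integer $R$, keeping all the invariance it already has. No independence between $R$ and the family is assumed.

\begin{Lem}\label{l:smooth}
Let $\bV$ be a family, $R\in\cZ\setminus\{0\}$, and $N\ge0$ an integer. There is a family $\bV'$, contained in the $K$-algebra generated by $R$ and the members of $\bV$, such that
\[
\tau(\bV')\le\tau(\bV)+N\nu(R),\qquad h_{\bV'}(R)\le\frac1{N+1}\,,
\]
and $h_{\bV'}(y)\le h_\bV(y)$ for all $y\in\cK$.
\end{Lem}

\begin{proof}
Let $W$ be any space and $0\le\kappa\le N$. Consider the polynomials $P(X)$ of degree at most $N$, with coefficients in $W$, which vanish to order at least $\kappa$ at $X=R$. Let $W_{N,\kappa}$ be the space of their Taylor coefficients $P^{(\kappa)}(R)/\kappa!$. These spaces are isomorphic to the successive quotients of the filtration by order of vanishing, so
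\begin{equation}\label{eq:dim}
\sum_{\kappa=0}^N\dim W_{N,\kappa}=(N+1)\dim W .
\end{equation}

Let $\bV'$ list the non-zero $V_{N,\kappa}$, for $V$ in $\bV$ and $0\le\kappa\le N$. They are integral, because the maps $P\mapsto P^{(\kappa)}(R)$ are defined over $\Q$. The inclusion $V_{N,\kappa}\subset V+RV+\dots+R^NV$ gives the bound for $\tau$. By considering the polynomials $yP$ and $XP$, we find
\[
V_{N,\kappa}+yV_{N,\kappa}\subset(V+yV)_{N,\kappa},\qquad
V_{N,\kappa}+RV_{N,\kappa}\subset V_{N+1,\kappa}.
\]
Hence \eqref{eq:dim} yields
\[
\sum_\kappa\partial_{V_{N,\kappa}}(y)\le(N+1)\partial_V(y),\qquad
\sum_\kappa\partial_{V_{N,\kappa}}(R)\le\dim V .
\]
It remains to sum over $V$ and divide by $(N+1)\sum\dim V$.
\end{proof}

\begin{Rmk}
Applying the Subspace Theorem to a basis adapted to a filtration is the method of Corvaja and Zannier \cite{CZ}. Almost invariant spaces are familiar from the theory of moving targets; see \cite{RV}. For $N=1$, the construction above replaces $V$ by $V+RV$ and $V\cap R^{-1}V$, a form of the linear Dyson transform used in \cite{HLX}.
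\end{Rmk}

\begin{Lem}\label{l:start}
For all integers $j\ge0$ and $N\ge1$, there is a family $\bV$ with $\tau(\bV)\le c_3NL_j$ and $h_\bV(F_{i,j})\le1/N$ for every $i$. It lies in the $K$-algebra generated by the coordinates of the sequences $(\alpha_{n+j})_n$ and $(\beta_{n+j})_n$ attached to $t_1,\dots,t_s$ by Lemma~\ref{l:coord}.
\end{Lem}

\begin{proof}
There are $g=2s[K:\Q]$ such coordinates. Each lies in $\cZ$ and has $\nu\le c_1L_j$. Start from the single space $K$, and apply Lemma~\ref{l:smooth}, with parameter $gN$, to each non-zero coordinate in turn. By Lemma~\ref{l:defect}(a), the resulting family is as required, with $c_3=g^2c_1$.
\end{proof}

\subsection{Interpolating the tails}
Fix $j\ge0$. Define polynomials $P_k,Q_k$ in a variable $U$ by $P_0=0$, $Q_0=1$, $P_1=\delta_{j+1}$, $Q_1=R_{j+1}$ and
\[
P_k=R_{j+k}P_{k-1}+\delta_{j+k}UP_{k-2},\qquad
Q_k=R_{j+k}Q_{k-1}+\delta_{j+k}UQ_{k-2}.
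\]
By induction, $Q_{2a}$ and $P_{2a+1}$ have degree $a$ and leading coefficient $\pm1$, while $\deg P_{2a}<a$ and $\deg Q_{2a+1}\le a$. Induction and \eqref{eq:F} also give
\begin{equation}\label{eq:error}
Q_k(u_i)F_{i,j}-P_k(u_i)=(-u_i)^kF_{i,j}F_{i,j+1}\cdots F_{i,j+k}.
\end{equation}

\begin{Lem}\label{l:interp}
For each $j\ge0$ there is a non-zero $y\in\cK$ such that
\[
\nu(y)\le-(\ell_{j+1}+\dots+\ell_{j+s})
\]
and $h_\bV(y)\le\sum_{i=1}^sh_\bV(F_{i,j})$ for every family $\bV$.
\end{Lem}

\begin{proof}
Consider the $s$ linear equations
\[
A(u_i)=B(u_i)F_{i,j}\qquad(1\le i\le s)
\]
in the $s+1$ unknowns $b_0,\dots,b_s\in\cK$, where
\[
B=b_0+b_2U+b_4U^2+\cdots,\qquad A=b_1+b_3U+b_5U^2+\cdots .
\]
Choose a non-zero solution with as few non-zero coordinates as possible, say $e+1$. The corresponding columns of the system have rank $e$, so we can select $e$ equations of rank $e$ in these unknowns. By Lemma~\ref{l:defect}(b), any quotient of two non-zero coordinates satisfies the required bound for $h_\bV$.

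Let $w$ be the largest index with $b_w\ne0$. Choose $k\in\{s-1,s\}$ with $k+w$ odd, and put $G=Q_kA-P_kB$. If $w$ is odd, then $k$ is even and $Q_kA$ has larger degree than $P_kB$. If $w$ is even, then $k$ is odd and the reverse holds. In both cases $G$ has leading coefficient $\pm b_w$ and degree $(k+w-1)/2\le s-1$. By Lagrange interpolation, $b_w$ is therefore a $K$-linear combination of the values
\[
G(u_i)=B(u_i)\bigl(Q_k(u_i)F_{i,j}-P_k(u_i)\bigr),\qquad1\le i\le s.
\]
In particular $B\ne0$. Let $b$ be a coefficient of $B$ with $\nu(b)$ maximal. By \eqref{eq:error} and \eqref{eq:F},
\[
\nu(b_w)\le\nu(b)-(\ell_{j+1}+\dots+\ell_{j+k+1}).
\]
Since $k+1\ge s$, we may take $y=b_w/b$.
\end{proof}

\section{Transcendence results}

We keep the notation of Section 3. For each $k$, the upper limit in \eqref{eq:goal} equals $L_k$ for a suitable $\omega$. It therefore suffices to bound $L_k$ independently of $\omega$.

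\subsection{Iterating over blocks: the proofs of Theorems~\ref{t:main} and~\ref{t:count}}

\begin{proof}[Proof of Theorem~\ref{t:count}]
For $j\ge0$, define
\[
\Theta_j=\liminf_{H\to0^+}\ H\cdot\inf\bigl\{\tau(\bV):\ h_\bV(F_{i,j})\le H\text{ for }1\le i\le s\bigr\}.
\]
Lemma~\ref{l:start} shows that $\Theta_j$ is finite and that $\Theta_0\le c_3$.

Fix $j$ and put $\Delta=\ell_{j+1}+\dots+\ell_{j+s}$. Choose a sequence of numbers $H\to0$ and families $\bV$ with $h_\bV(F_{i,j})\le H$ for all $i$, and with $H\tau(\bV)\to\Theta_j$. The element $y$ of Lemma~\ref{l:interp} has $h_\bV(y)\le sH$. Lemma~\ref{l:liouville} gives $(1-sH)\Delta\le2sH\tau(\bV)$ for small $H$, and in the limit
\begin{equation}\label{eq:Delta}
\Delta\le2s\,\Theta_j .
\end{equation}

Next apply Lemma~\ref{l:smooth} to $R_{j+1},\dots,R_{j+s}$ in turn, starting from $\bV$, with $N=\lfloor1/(\sqrt2H)\rfloor$. We obtain a family $\bV'$ with
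\[
\tau(\bV')\le\tau(\bV)+\frac{\Delta}{\sqrt2H}\,,\qquad h_{\bV'}(F_{i,j})\le H,
\]
and $h_{\bV'}(R_{j+a})\le\sqrt2H$ for $1\le a\le s$. By \eqref{eq:F} and Lemma~\ref{l:defect}(a),
\[
h_{\bV'}(F_{i,j+s})\le h_{\bV'}(F_{i,j})+\sum_{a=1}^sh_{\bV'}(R_{j+a})\le(1+\sqrt2\,s)H .
\]
Letting $H\to0$ and using \eqref{eq:Delta}, we get
\[
\Theta_{j+s}\le(1+\sqrt2\,s)\Bigl(\Theta_j+\frac\Delta{\sqrt2}\Bigr)\le(1+\sqrt2\,s)^2\,\Theta_j .
\]

Thus $\Theta_{as}\le c_3(1+\sqrt2\,s)^{2a}$ for all $a\ge0$. Summing \eqref{eq:Delta} over $j=0,s,\dots,(a-1)s$ gives $L_{as}\le c_4(1+\sqrt2\,s)^{2a}$. This is \eqref{eq:goal} with $\theta=(1+\sqrt2\,s)^{2/s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bound of Theorem~\ref{t:count} tends to $0$ as $s\to\infty$, which gives the first assertion. The second follows from Lemma~\ref{l:tails}.
\end{proof}

\begin{Rmk}
One may also keep the index $m$ fixed and take $t=c\lambda$. If $\gamma(\xi)>0$, then $[\,\ve_1:cr_1,\ \ve_2:cr_2,\ldots]$ is transcendental for all but finitely many $c\in\mathbb N$.
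\end{Rmk}

\subsection{Independent partial quotients: the proof of Theorem~\ref{t:generic}}
Put $\vartheta=3/4$. We need the estimate
\begin{equation}\label{eq:I}
I:=\int_0^1\prod_{b\ge0}(1-\vartheta^bx)\,dx>\frac3{14}\,.
\end{equation}
Euler's expansion of the product gives
\[
I=\sum_{n\ge0}\frac{(-1)^n\vartheta^{n(n-1)/2}}{(n+1)(1-\vartheta)\cdots(1-\vartheta^n)}\,.
\]
The terms decrease in absolute value from $n=2$ on, so $I$ exceeds the sum of the first eight. To six decimals, these are $1$, $-2$, $2.285714$, $-1.667954$, $0.823493$, $-0.284690$, $0.070445$ and $-0.012660$. Hence $I>0.2143>3/14$.

\begin{proof}[Proof of Theorem~\ref{t:generic}]
Suppose that $t$ and $\xi(t)$ are algebraic. We use Section 3 with $s=1$, and write $u,F_j$ for $u_1,F_{1,j}$. Let $\mathcal F_j$ be the field generated over $K$ by $R_1,\dots,R_j$ and the $g=2[K:\Q]$ coordinates of $(\alpha_n)_n$ and $(\beta_n)_n$. We claim that, if $R_{j+1},\dots,R_{j+k}$ are algebraically independent over $\mathcal F_j$, then
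\begin{equation}\label{eq:claim}
\ell_{j+k+1}\le c_5(4/3)^kL_j .
\end{equation}

For $k=0$ this follows from Lemma~\ref{l:coord}, so let $k\ge1$. Take $N$ large and let $\bV$ be the family of Lemma~\ref{l:start}. By \eqref{eq:ab}, its members lie in $\mathcal F_j$. In each member $V$, choose a basis adapted to the flag $(V^{(b)})_{0\le b\le N}$ defined by $y=F_j$. For a basis vector $v$, let $\mu_0$ be the largest $b\le N$ with $v\in V^{(b)}$. By \eqref{eq:codim}, for $b\le N$, the proportion of all these basis vectors having $\mu_0\ge b$ is at least $1-b/N$.

Put $N_i=\lfloor\vartheta^iN\rfloor$. For $\mathbf a=(a_1,\dots,a_k)$ with $0\le a_i\le N_i$, write $R^{\mathbf a}=\prod_iR_{j+i}^{a_i}$. The space $V'=\sum_{\mathbf a}R^{\mathbf a}V$ is integral, and the sum is direct by algebraic independence. Given $v$ and $\mathbf a$, set $\mu_i=\min\{\mu_0,a_1,\dots,a_i\}$ for $1\le i\le k$, and $\mu_{k+1}=0$. Define
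\[
w(v,\mathbf a)=v\prod_{i=1}^kR_{j+i}^{a_i-\mu_i}F_{j+i}^{\mu_i}
=v\prod_{i=1}^kR_{j+i}^{a_i-\mu_i}(F_{j+1}\cdots F_{j+i})^{\mu_i-\mu_{i+1}}.
\]
By \eqref{eq:error},
\[
(-u)^iF_{j+1}\cdots F_{j+i}=Q_i(u)-P_i(u)/F_j .
\]
The right side is $R_{j+1}\cdots R_{j+i}$ plus a combination of proper divisors of this monomial, with coefficients in $K+KF_j^{-1}$. Also, $vF_j^{-b}\in V$ for $0\le b\le\mu_1$. Thus $w(v,\mathbf a)$ is a non-zero $K$-multiple of $vR^{\mathbf a}$ plus elements of spaces $R^{\mathbf a'}V$, where $R^{\mathbf a'}$ properly divides $R^{\mathbf a}$. It follows that the $w(v,\mathbf a)$ form a basis of $V'$.

Apply Lemma~\ref{l:subspace} to these bases, and let $\bar\mu_i$ be the mean of $\mu_i$ over all triples $(V,v,\mathbf a)$. We obtain
\[
0\le c_3NL_j+\sum_{i=1}^k\Bigl(\bigl(\tfrac12N_i-\bar\mu_i\bigr)\ell_{j+i}-\bar\mu_i\ell_{j+i+1}\Bigr).
\]
Moreover, as $N\to\infty$,
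\[
\bar\mu_i\ge\sum_{b=1}^{N_i}\Bigl(1-\frac bN\Bigr)\prod_{l=1}^i\Bigl(1-\frac b{N_l+1}\Bigr)\ge\bigl(I\vartheta^i-o(1)\bigr)N .
\]
Therefore
\[
0\le c_3L_j+\sum_{i=1}^k\vartheta^i\Bigl(\bigl(\tfrac12-I\bigr)\ell_{j+i}-I\ell_{j+i+1}\Bigr).
\]
For $2\le i\le k$, the coefficient of $\ell_{j+i}$ is $\vartheta^i(\frac12-\frac73I)$, which is negative by \eqref{eq:I}. So $I\vartheta^k\ell_{j+k+1}\le c_3L_j+\ell_{j+1}\le(c_3+c_2)L_j$, and \eqref{eq:claim} follows.

By hypothesis, $R_1,R_2,\dots$ are algebraically independent over $\Q$. Comparing transcendence degrees, we see that $R_j$ is algebraic over $\mathcal F_{j-1}$ for at most $g$ indices $j$. Cut $\{1,\dots,k\}$ just after each of these indices. This produces at most $g+1$ intervals $\{j+1,\dots,j'\}$, and summing \eqref{eq:claim} over one of them gives $L_{j'}\le c_6(4/3)^{j'-j}L_j$, with $c_6\ge1$. Hence $L_k\le c_6^{g+1}(4/3)^k$ for every $k$. By \eqref{eq:goal}, $\gamma(\xi)\le\log(4/3)$, contrary to our assumption.
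\end{proof}

\begin{Rmk}
Since we proved \eqref{eq:goal}, Theorems~\ref{t:main}--\ref{t:generic} remain true when $\gamma(\xi)$ is replaced by
\[
\liminf_{k\to\infty}\ \frac1k\,\limsup_{n\to\infty}\ \log\frac{\log q_{n+k}}{\log q_n}\,,
\]
which is at least $\gamma(\xi)$. Doubly exponential growth is thus needed only along arbitrarily long blocks of indices, however sparse these may be.
\end{Rmk}

\end{document}
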